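\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rt}{rt}
\newcommand{\ddist}{\overrightarrow{\dist}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\title{An asymptotically tight bound on oriented round-trip diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The round-trip distance between two vertices of a digraph is the length of a shortest closed directed walk through both. Let $g(d)$ be the least integer such that every bridgeless graph of diameter $d$ can be oriented with all round-trip distances at most $g(d)$. The known one-way bounds place $g(d)$ between $d^2/2$ and $d^2+O(d)$. We prove that $\lceil d^2/2\rceil+2d\le g(d)\le d^2/2+8d$. Thus the extremal round-trip diameter and the extremal one-way diameter differ by only $O(d)$. For graphs of radius $r$ we obtain exact answers: there is an orientation with round-trip radius at most $r^2+2r$ in which every edge lies on a directed cycle of length at most $(r+1)^2$, and neither bound can be lowered.

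The proof builds on the central subgraph of Ai, Chen, Feng, Lei, Lin, Ren, Wang and Zheng, which contains all edges of a cut. When such a cut is used at every level, each remaining component is expensive to enter or expensive to leave, but never both. The lower bound for directed cycles comes from hypergraphs of large girth that are not $2$-colourable.
\end{abstract}

\textbf{Keywords.} Strong orientation, round-trip distance, strong distance, oriented diameter.

\section{Introduction}

Graphs in this paper are finite, simple and connected. A graph is bridgeless if it remains connected when any one edge is removed, and an orientation is strong if each vertex can reach each other vertex along a directed path. Robbins~\cite{Robbins} showed that the bridgeless graphs are exactly those with a strong orientation. We write $\dist$ for distance in a graph and $\ddist$ for directed distance in the orientation under discussion. The round-trip distance
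\[
\rt(u,v)=\ddist(u,v)+\ddist(v,u)
\]
is the length of a shortest closed directed walk through $u$ and $v$. It is a metric, and it is a standard measure for routing in directed networks~\cite{CowenWagner}. The round-trip diameter of an orientation is $\max_{u,v}\rt(u,v)$, and its round-trip radius is $\min_u\max_v\rt(u,v)$.

Chv\'atal and Thomassen~\cite{CT} were the first to ask how much distances must grow when a graph is oriented. They proved that a bridgeless graph of radius $r$ has an orientation in which a centre is joined to and from every vertex by directed paths of length at most $r^2+r$, and that this is sharp. Let $f(d)$ be the least integer such that every bridgeless graph of diameter $d$ can be oriented with all directed distances at most $f(d)$. The same paper gives $\lceil d^2/2\rceil+d\le f(d)\le2d^2+2d$; see~\cite{KLW} for the lower bound with odd $d$. Babu, Benson, Rajendraprasad and Vaka~\cite{BBRV} lowered the leading coefficient to $1.373$. In 2026, Ai, Feng, Lei and Ren~\cite{AFLR} and, independently, Chen, Lin, Wang and Zheng~\cite{CLWZ} showed that the right coefficient is $1/2$. The two groups together~\cite{Joint} then proved $f(d)\le\lceil d^2/2\rceil+d+18$.

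These theorems control one direction at a time. Define $g(d)$ in the same way as $f(d)$, with round-trip distances in place of directed distances. Since $f(d)\le g(d)\le2f(d)$, they give
\[
\lceil d^2/2\rceil+d\le g(d)\le d^2+2d+37 .
\]
In the same way, they place the extremal round-trip radius between $r^2+r$ and $2r^2+2r$. We know of no earlier result that narrows either of these gaps of a factor two.

Several two-way measures of orientations have been studied. Guttmann-Beck and Hassin~\cite{GH} call the round-trip diameter the cycle diameter, and compare it with its undirected analogue in weighted planar graphs. Chartrand, Erwin, Raines and Zhang~\cite{CERZ} introduced the strong distance of two vertices, which is the least number of arcs in a strong subdigraph containing both. Bounds on the resulting strong radius and strong diameter in terms of order, girth and connectivity appear in~\cite{DSD}. Zhang~\cite{Zhang} extended the definition to sets of $k$ vertices, and the largest value over such sets is the $k$-strong diameter. Dankelmann, Oellermann and Wu~\cite{DOW} studied the least average distance of a strong orientation. Finally, the round-trip distance of two adjacent vertices is the length of a shortest directed cycle through their edge. Chv\'atal and Thomassen~\cite{CT} found an orientation in which every edge of a cycle of length $\ell$ lies on a directed cycle of length at most $(\ell-2)2^{\lfloor(\ell-1)/2\rfloor}+2$. In terms of diameter or radius, the one-way theorems bound these directed cycles by $d^2/2+O(d)$ and by $2r^2+2r+1$. Our main theorem treats all these measures with a single orientation.

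\begin{theorem}\label{thm:main}
Every bridgeless graph of diameter $d\ge1$ has a strong orientation with the following properties.
\begin{itemize}
\item[\textup{(i)}] For every $k\ge1$ and all vertices $v_1,\ldots,v_k$, some closed directed walk of length at most $k(d^2/4+4d)$ visits them in this order.
\item[\textup{(ii)}] Every edge lies on a directed cycle of length at most $d^2/4+4d+1$.
\end{itemize}
Moreover,
\[
\left\lceil\frac{d^2}{2}\right\rceil+2d\le g(d)\le\frac{d^2}{2}+8d .
\]
\end{theorem}

Hence $g(d)=d^2/2+O(d)$ and $g(d)-f(d)=O(d)$. We do not determine the linear term of $g(d)$. In terms of the radius, our bounds are exact.

\begin{theorem}\label{thm:radius}
For $r\ge1$, every bridgeless graph of radius $r$ has a strong orientation with round-trip radius at most $r^2+2r$ in which every edge lies on a directed cycle of length at most $(r+1)^2$. For every $r\ge1$, there is a bridgeless graph of radius $r$ for which no orientation improves on either bound.
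\end{theorem}

The two theorems also give the extremal values of the other measures.

\begin{corollary}\label{cor:others}
Minimize each of the following quantities over the strong orientations of $G$, and take the supremum over all bridgeless graphs $G$ of diameter $d\ge2$. The result is
\begin{itemize}
\item[\textup{(i)}] $kd^2/4+O(kd)$ for the $k$-strong diameter with $k\ge2$, and so $d^2/2+O(d)$ for the strong diameter;
\item[\textup{(ii)}] $d^2/4+O(d)$ for the average distance;
\item[\textup{(iii)}] $d^2/4+O(d)$ for the least $\ell$ such that every edge lies on a directed cycle of length at most $\ell$.
\end{itemize}
The corresponding value for the strong radius, over bridgeless graphs of radius $r\ge1$, is exactly $r^2+2r$.
\end{corollary}

Our proof takes its framework from~\cite{Joint}. To see why this framework is needed, recall the method of Chv\'atal and Thomassen. When the remaining radius is $i$, it orients ears of length at most $2i+1$ at the root and contracts them. One cannot simply add these lengths. A later walk may start near the end of one ear and finish near the beginning of another, so that its round trip pays almost $2i$ twice. The idea of~\cite{Joint} is to split the vertices into two classes and to orient every edge between the classes at once. Each remaining component is then attached to only one class. We observe that this excludes the double payment: all attachments of a component are cheap in the same direction.

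Section~\ref{sec:central} reproduces the central subgraph of~\cite{Joint}, in the simpler case of a diametral pair. Lemma~\ref{lem:step} is a simplified form of the first step of their rooted construction, and our weights on attachments play the role of their added paths. That paper bounds the paths to and from a vertex separately. Our additions are the estimate for their sum, its extension to every edge, and the construction showing that $(r+1)^2$ is sharp. This construction adapts that of Descartes~\cite{Descartes}, in the large-girth form discussed by Kostochka and Ne\v{s}et\v{r}il~\cite{KN}. The other lower bounds use a chain of cycles that goes back to~\cite{CT} and was used for rainbow connection in~\cite{BCRR}.

We now fix the remaining notation. A walk may repeat vertices and edges, and $|W|$ is the length of a walk $W$. A closed directed walk through an arc contains a directed cycle through that arc. For $U\subseteq V(G)$, we write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$, and call them the attachments of $U$. An edge meets $U$ if it has an end in $U$. A \emph{depth function of height $R$} for $U$ is a map
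\[
z:U\cup N(U)\to\{0,1,\ldots,R\}
\]
such that every $v\in U$ has a neighbour $u$ with $z(u)=z(v)-1$. In particular, $z\ge1$ on $U$. We put $\sigma(R)=R^2+2R$.

The paper is organized as follows. Section~\ref{sec:central} orients the central subgraph and gives a depth function for each component outside it. Section~\ref{sec:rooted} orients the edges meeting a set with a depth function. Section~\ref{sec:closing} closes the resulting walks and obtains the upper bounds. Section~\ref{sec:lower} constructs the extremal graphs and completes the proofs.

\section{A central subgraph with a potential}\label{sec:central}

This section reduces diameter $d$ to height $\lfloor d/2\rfloor$. Lemma~\ref{lem:central} bounds directed distances in the central subgraph by a difference of potentials. Lemma~\ref{lem:depth} shows that, for two attachments of one outside component, this difference is controlled by their depths. Both lemmas are adapted from~\cite{Joint}, and we include their proofs.

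Let $G$ be bridgeless with diameter $d\ge1$, and put $r=\lfloor d/2\rfloor$ and $\varepsilon=d-2r$. Take vertices $p,q$ at distance $d$, and let $a(v)=\dist(p,v)$ and $b(v)=\dist(q,v)$. Thus $a(v),b(v)\le d\le a(v)+b(v)$. Define
\[
X=\{v:a(v)\le b(v)\},\qquad Y=V(G)\setminus X,\qquad
\varphi(v)=\begin{cases}a(v),&v\in X,\\ 2d-b(v),&v\in Y.\end{cases}
\]
We have $p\in X$ and $q\in Y$. An edge between $X$ and $Y$ is called crossing.

\begin{lemma}\label{lem:central}
Some induced subgraph $H$ of $G$ contains all crossing edges and has a strong orientation in which
\begin{equation}\label{eq:central}
\ddist(u,v)\le\varphi(v)-\varphi(u)+3d\qquad(u,v\in V(H)),
\end{equation}
and every edge of $H$ lies on a directed cycle of length at most $3d+1$.
\end{lemma}

\begin{proof}
Let $Q=Q_0\cdots Q_d$ be a shortest path from $p$ to $q$. Choose shortest-path trees $T_p$ and $T_q$, rooted at $p$ and $q$, that contain $Q$. We have $Q_i\in X$ exactly when $i\le r$, so $e^*=Q_rQ_{r+1}$ is the only crossing edge of $Q$. As $e^*$ is not a bridge, there is another crossing edge.

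Let $xy\ne e^*$ be a crossing edge with $x\in X$. A step away from $p$ in $T_p$ raises $a$ by one and $b$ by at most one, so it does not lower $a-b$. Hence the path of $T_p$ from $p$ to $x$ lies in $X$. A step towards $q$ in $T_q$ does not lower $a-b$ either, so the path of $T_q$ from $y$ to $q$ lies in $Y$. The first path meets $Q$ in a segment $Q_0\cdots Q_\lambda$ with $\lambda\le r$. The second meets $Q$ in a segment $Q_\nu\cdots Q_d$ with $\nu\ge r+1$. Let $C_{xy}$ be the directed cycle that follows $T_p$ from $Q_\lambda$ to $x$, crosses to $y$, follows $T_q$ to $Q_\nu$, and returns along $Q$ to $Q_\lambda$.

These cycles never disagree on an edge. Edges of $Q$ point towards $p$. Any other edge used inside $X$ points away from $p$ in $T_p$, and any other edge used inside $Y$ points towards $q$ in $T_q$. Crossing edges other than $e^*$ point into $Y$. Let $H_0$ be the union of the cycles $C_{xy}$. They all contain the arc $Q_{r+1}\to Q_r$, so $H_0$ is strong and contains every crossing edge.

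Define the excess of an arc $u\to v$ of $H_0$ as $1-\varphi(v)+\varphi(u)$. A tree arc outside $Q$ has excess zero. A crossing arc $x\to y$ into $Y$ has excess $1+a(x)+b(y)-2d\le0$, because $a(x)\le d$ and $b(y)<a(y)\le d$. On $Q$, we have $\varphi(Q_i)=i$ for $i\le r$ and $\varphi(Q_i)=d+i$ for $i>r$. Thus $e^*$ has excess $d+2$, and every other arc on $Q$ has excess $2$. The total excess of a directed path or cycle is therefore at most $d+2+2(d-1)=3d$. For a path from $u$ to $v$, this total equals its length minus $\varphi(v)-\varphi(u)$, which proves \eqref{eq:central} in $H_0$. For a cycle, the total equals its length, so $|C_{xy}|\le3d$.

Let $H$ be the subgraph induced by $V(H_0)$. Name the ends of each remaining edge $uv$ of $H$ so that $\varphi(u)\le\varphi(v)$, and direct it from $u$ to $v$. By \eqref{eq:central}, $H_0$ has a path of length at most $3d$ from $v$ back to $u$.
\end{proof}

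Since $H$ contains the whole cut, a single distance function serves for each outside component.

\begin{lemma}\label{lem:depth}
The vertex set $U$ of each component of $G-V(H)$ has a depth function $z$ of height $r$ such that
\begin{equation}\label{eq:potential}
\varphi(s)-\varphi(s')\le z(s)+z(s')+\varepsilon\qquad(s,s'\in N(U)).
\end{equation}
\end{lemma}

\begin{proof}
No crossing edge meets $U$, so $U\cup N(U)$ lies in $X$ or in $Y$.

In the first case, put $z=b-(r+\varepsilon)$. On $X$ we have $2b\ge a+b\ge d$, so $r+\varepsilon\le b\le d$ and $0\le z\le r$. Since $q\notin U$, each vertex of $U$ has a neighbour one step closer to $q$. Thus $z$ is a depth function. Moreover, $d-b\le\varphi\le b$ on $X$, that is, $r-z\le\varphi\le r+\varepsilon+z$. This gives \eqref{eq:potential}.

In the second case, put $z=a-(r+\varepsilon)$. The same argument, with $p$ and $q$ exchanged, shows that $z$ is a depth function of height $r$ with $r-z\le b\le r+\varepsilon+z$. As $\varphi=2d-b$ on $Y$, we again obtain \eqref{eq:potential}.
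\end{proof}

\section{Rooted orientations with paired attachments}\label{sec:rooted}

The aim of this section is Lemma~\ref{lem:routes}, which places every vertex and edge on a short walk between two attachments. The two ends of this walk will always be estimated together. Lemma~\ref{lem:step} orients one level, and the rest follows by induction on the height.

Throughout the section, $G$ is bridgeless, $U$ is a nonempty proper subset of $V(G)$, and $z$ is a depth function of height $R$ for $U$. Necessarily $R\ge1$. All walks considered here use only edges that meet $U$. A \emph{route} is a directed walk $W$ from an attachment $s$ to an attachment $s'$, possibly equal to $s$. Its weight is
\[
z(s)+|W|+z(s').
\]
An \emph{entry path} for $x\in U$ is a directed path from an attachment to $x$, and an \emph{exit path} is a directed path from $x$ to an attachment. The weight of such a path is its length plus the depth of that attachment.

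\begin{lemma}\label{lem:step}
There are a red--blue colouring of $U$, a set $A\subseteq U$, and an orientation of the edges that meet $U$ but not $U\setminus A$, with the following properties.
\begin{itemize}
\item[\textup{(a)}] The set $A$ contains every vertex of $U$ adjacent to $N(U)$, and both ends of every edge joining the two colour classes.
\item[\textup{(b)}] Each red $x\in A$ has an entry path of weight $z(x)$ and an exit path of weight at most $2R+1-z(x)$. Each blue $x\in A$ has an exit path of weight $z(x)$ and an entry path of weight at most $2R+1-z(x)$.
\item[\textup{(c)}] Every oriented edge lies on a route of weight at most $2R+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Form a graph $J$ from the edges meeting $U$ by splitting each attachment into vertices of degree one. Call these vertices terminals, and give each the depth of its attachment. For every $v\in U$, select one edge to a neighbour of depth $z(v)-1$. Following selected edges lowers the depth until a terminal is reached. They therefore form a spanning forest of $J$ with exactly one terminal in each tree. A tree may consist of its terminal alone. The tree path between a vertex $x$ and its terminal $s$ has length $z(x)-z(s)$.

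Each tree is joined by an edge of $J$ to another tree. For a lone terminal, its only edge does this. Otherwise the vertices of the tree that lie in $U$ form a nonempty proper subset of $V(G)$. At least two edges leave this subset, since $G$ is bridgeless, and only one of them leads to the terminal of the tree.

Thus the adjacency graph of the trees has no isolated vertex. Properly $2$-colour a spanning tree of each of its components. This colours the trees red and blue so that each is adjacent to a tree of the other colour. Give every vertex of $J$ the colour of its tree.

For every edge $xy$ of $J$ with $x$ red and $y$ blue, follow the tree path from the terminal of $x$ to $x$, then $xy$, and then the tree path from $y$ to its terminal. Direct the edges along these paths. There is no conflict: red tree edges point away from their terminals, blue tree edges point towards theirs, and the other edges point from red to blue. In $G$, each of these paths is a route of weight
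\[
z(x)+1+z(y)\le2R+1 .
\]
Let $A$ be the set of vertices of $U$ on these routes. Every tree contains an end of a red--blue edge, so every terminal is an end of one of the routes. Hence the unique edge at each terminal has been directed, and (a) follows.

A red vertex $x\in A$ lies on the first tree path of one of the routes. The part before $x$ is an entry path of weight $z(x)$, and the part after $x$ is an exit path of weight at most $2R+1-z(x)$. The argument for a blue vertex is symmetric. This proves (b).

Each edge still to be oriented joins two vertices $x,y\in A$ of the same colour, say with $z(x)\le z(y)$. Direct it from $x$ to $y$ if they are red, and from $y$ to $x$ if they are blue. By (b), it lies on a route of weight at most $z(x)+1+(2R+1-z(y))\le2R+2$. This proves (c).
\end{proof}

Entering $A$ at a blue vertex and leaving it from a red vertex could cost $4R$. By (a), no component of the remainder has attachments of both colours, so the induction never meets this case.

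\begin{lemma}\label{lem:routes}
The edges meeting $U$ can be oriented so that every $v\in U$ lies on a route of weight at most
\[
z(v)\bigl(2R+2-z(v)\bigr)\le\sigma(R),
\]
and every edge meeting $U$ lies on a route of weight at most $\sigma(R)+1=(R+1)^2$.
\end{lemma}

\begin{proof}
The function $j(2R+2-j)$ increases from $2R+1$ to $\sigma(R)$ as $j$ runs from $1$ to $R$. We use induction on $R$, starting each step with Lemma~\ref{lem:step}. By (b), each vertex of $A$ lies on a route of weight at most $2R+1$. By (c), each edge already oriented lies on a route of weight at most $2R+2\le(R+1)^2$. If $R=1$, every vertex of $U$ has a neighbour of depth zero, which must be an attachment. Then $A=U$ by (a), and we are done.

Suppose $R\ge2$, and let $U'$ be the vertex set of a component of $G[U\setminus A]$. By (a), we have $N(U')\subseteq A$, and all vertices of $U'\cup N(U')$ have the same colour. Since $z\ge1$ on $U$, the function $z-1$ is a depth function of height $R-1$ for $U'$. Orient the edges meeting $U'$ by induction. These edge sets are disjoint for different components and have not been oriented before. Together they contain all remaining edges that meet $U$.

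Consider a route $W$ for $U'$, from $s$ to $s'$. With respect to $z-1$, its weight is
\[
\omega=z(s)+|W|+z(s')-2 .
\]
Put the entry path of $s$ before $W$ and the exit path of $s'$ after it. This gives a route for $U$. If $s$ and $s'$ are red, then by (b) its weight is at most
\[
z(s)+|W|+2R+1-z(s')=\omega+2R+3-2z(s')\le\omega+2R+1 .
\]
If they are blue, the same calculation holds with $s$ and $s'$ exchanged. A vertex $v\in U'$ with $z(v)=j$ therefore lies on a route of weight at most
\[
(j-1)(2R+1-j)+2R+1=j(2R+2-j).
\]
An edge meeting $U'$ lies on a route of weight at most $R^2+2R+1$.
\end{proof}

\section{Closing the routes}\label{sec:closing}

We now turn routes into closed walks. With a single root, every route is already closed, and Lemma~\ref{lem:upper-radius} is immediate. In Lemma~\ref{lem:upper-diameter}, consecutive routes are linked through the central subgraph. The depths included in their weights then absorb the potential differences.

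\begin{lemma}\label{lem:upper-radius}
Let $G$ be bridgeless, and let $o$ be a vertex of eccentricity $r\ge1$. Then $G$ has a strong orientation in which
\[
\rt(o,v)\le j(2r+2-j)\le\sigma(r)\qquad\text{whenever }\dist(o,v)=j,
\]
and every edge lies on a directed cycle of length at most $(r+1)^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:routes} to $U=V(G)\setminus\{o\}$ with $z=\dist(o,\cdot)$. Every edge meets $U$. The only attachment is $o$, and it has depth zero. Hence a route is a closed directed walk through $o$, and its weight is its length.
\end{proof}

Each half of this round trip has length at least $j$, so the other half has length at most $j(2r+1-j)\le r^2+r$. The same orientation thus also attains the radius bound of Chv\'atal and Thomassen.

\begin{lemma}\label{lem:upper-diameter}
Let $G$ be bridgeless with diameter $d=2r+\varepsilon\ge1$, where $\varepsilon\in\{0,1\}$, and put $B=\sigma(r)+\varepsilon+3d$. Then $B\le d^2/4+4d$. There is a strong orientation of $G$ in which any $k$ vertices lie, in any prescribed order, on a closed directed walk of length at most $kB$, and every edge lies on a directed cycle of length at most $B+1$.
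\end{lemma}

\begin{proof}
For even $d$, we have $\sigma(r)=d^2/4+d$. For odd $d$, we have $\sigma(r)+1=(d+1)^2/4\le d^2/4+d$. This proves the bound on $B$.

Orient $H$ by Lemma~\ref{lem:central}. For each component of $G-V(H)$, take the depth function from Lemma~\ref{lem:depth} and apply Lemma~\ref{lem:routes} with $R=r$. Every edge of $G$ is now oriented exactly once. By \eqref{eq:potential}, a route $W$ from $s$ to $s'$ of weight $\omega$ satisfies
\begin{equation}\label{eq:route}
|W|+\varphi(s)-\varphi(s')\le\omega+\varepsilon .
\end{equation}

Let $v_1,\ldots,v_k$ be given. If $v_i\notin V(H)$, let $W_i$ be a route through $v_i$ of weight at most $\sigma(r)$. Otherwise let $W_i$ be the walk of length zero at $v_i$. In either case, $W_i$ runs from some $s_i\in V(H)$ to some $s_i'\in V(H)$, and
\[
|W_i|+\varphi(s_i)-\varphi(s_i')\le\sigma(r)+\varepsilon .
\]
Link $s_i'$ to $s_{i+1}$ by a shortest directed path in $H$, taking indices modulo $k$. By \eqref{eq:central}, the resulting closed walk has length at most
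\[
\sum_{i=1}^k\bigl(|W_i|+\varphi(s_{i+1})-\varphi(s_i')+3d\bigr)
=\sum_{i=1}^k\bigl(|W_i|+\varphi(s_i)-\varphi(s_i')+3d\bigr)\le kB .
\]
The case $k=2$ shows that the orientation is strong.

An edge of $H$ lies on a directed cycle of length at most $3d+1\le B+1$. Any other edge lies on a route of weight at most $\sigma(r)+1$. Close this route by a shortest directed path in $H$. By \eqref{eq:central} and \eqref{eq:route}, the closed walk has length at most $B+1$.
\end{proof}

\section{Extremal constructions}\label{sec:lower}

It remains to prove the lower bounds. Lemma~\ref{lem:chain} uses chains of cycles to force long round trips. Chains cannot force a long directed cycle through an edge, since all their cycles are short. Lemma~\ref{lem:cycles} therefore replaces each cycle of the chain by a hypergraph of large girth.

For $R\ge1$, the chain $L_R$ is the union of cycles $C_1,\ldots,C_R$, where $C_i$ has length $2(R-i)+3$ and contains an edge $x_{i-1}x_i$. The cycles $C_i$ and $C_{i+1}$ share only $x_i$, and nonconsecutive cycles are disjoint. We call $x_0$ the root and $x_R$ the tip. The chain has $\sigma(R)$ edges. Let $L_0$ be a single vertex. For $d\ge1$, obtain $D_d$ by identifying the roots of $L_{\lfloor d/2\rfloor}$ and $L_{\lceil d/2\rceil}$. To attach a rooted graph to $D_d$ means to identify its root with this common root.

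\begin{lemma}\label{lem:chain}
The root of $L_R$ has eccentricity $R$. In any orientation of a graph in which $L_R$ meets the other edges only at its root, a strong subdigraph containing the root and the tip contains all $\sigma(R)$ edges of $L_R$. The graph $D_d$ has diameter $d$, and this remains true after attaching any graphs whose roots have eccentricity at most $\lfloor d/2\rfloor$.
\end{lemma}

\begin{proof}
Every vertex of $C_i$ is within distance $R-i+1$ of each vertex of $C_i$, and hence within distance $R$ of $x_0$. The tip is at distance exactly $R$ from $x_0$.

A strong subdigraph containing $x_0$ and $x_R$ contains directed paths between them in both directions. These two paths cross $C_i$ between $x_{i-1}$ and $x_i$ in opposite directions. They must use different sides of $C_i$, so together they cover it.

Every vertex of a cycle after $C_i$ is within distance $R-i$ of $x_i$. Hence $L_R$ has diameter at most $2R-1$ for $R\ge1$, which is at most $d$ for both chains of $D_d$. All other pairs, including those with a vertex in an attached graph, are joined through the root by a walk of length at most $d$. The two tips are at distance exactly $d$.
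\end{proof}

The second construction uses the following theorem of Erd\H{o}s and Hajnal~\cite{EH}.

\begin{theorem}\label{thm:EH}
For all integers $m,L\ge2$, there is a finite $m$-uniform hypergraph such that every $2$-colouring of its vertices has a monochromatic hyperedge, and its vertex--hyperedge incidence graph has no cycle shorter than $2L$.
\end{theorem}

By passing to a suitable component, we may take this hypergraph to be connected.

\begin{lemma}\label{lem:cycles}
For every $r\ge1$, there is a bridgeless graph $M_r$, with a root $o$ of eccentricity at most $r$, such that in every orientation some edge lies on no directed cycle shorter than $(r+1)^2$.
\end{lemma}

\begin{proof}
We first build the graph. We then use an arbitrary orientation to select an edge, and finally estimate the directed cycles through that edge.

\emph{The graph.} Put $L=(r+1)^2$. We define graphs $G_1,\ldots,G_r$, each with a set $P_j$ of at least two vertices called ports. Let $G_1$ be a cycle of length $2L+1$, and let $P_1=V(G_1)$. Given $G_j$, take a connected hypergraph from Theorem~\ref{thm:EH} with $m=|P_j|$, and let $P_{j+1}$ be its vertex set. For each hyperedge, take a new copy of $G_j$ and join its ports to the vertices of the hyperedge by a perfect matching. The copies, the matchings and the independent set $P_{j+1}$ form $G_{j+1}$.

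By induction, $G_j$ is connected, has no cycle shorter than $L$, and has its ports at pairwise distance at least $2j-1$. Connectivity is clear. A path between two ports of $G_{j+1}$ enters a copy of $G_j$ and leaves it at a different port, so its length is at least $2+(2j-1)$. Now consider a cycle of $G_{j+1}$ that is not contained in one copy. Its vertices in $P_{j+1}$ cut it into segments, each passing through one copy. At each of these vertices the two incident edges lead to different copies, since a vertex has at most one edge to a given copy. The cycle thus yields a closed walk without backtracking in the incidence graph, with two steps for each segment. There are therefore at least $L$ segments.

Obtain $M_r$ from $G_r$ by adding a vertex $o$ adjacent to all of $P_r$. Regard $G_r$ as a copy of itself. Each vertex other than $o$ is a port of exactly one copy of some $G_j$. It has exactly one edge leaving that copy, which we call its upper edge. A copy is joined to the rest of $M_r$ only by the upper edges of its ports. The upper edges form a spanning tree of depth $r$ rooted at $o$, so $o$ has eccentricity at most $r$. Every other edge lies on a copy of the cycle $G_1$. The upper edge of a port $x$ also lies on a cycle: join $x$ to another port inside their copy, and follow upper edges from both ports until they meet. Thus $M_r$ is bridgeless.

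\emph{The edge.} Fix an orientation. Call a vertex other than $o$ entering if its upper edge points towards it, and leaving otherwise. We select copies $K_r\supset K_{r-1}\supset\cdots\supset K_1$ of $G_r,G_{r-1},\ldots,G_1$, starting with $K_r=G_r$. For $j\ge2$, Theorem~\ref{thm:EH} gives a hyperedge $E_j$ on the ports of $K_j$ whose vertices are all entering or all leaving. Let $K_{j-1}$ be the copy matched to $E_j$. Finally, the odd cycle $K_1$ has an edge $e$ whose ends are both entering or both leaving. Let $E_1$ be the set of these two ends.

\emph{The cycles.} Let $Z$ be a directed cycle through $e$. If $Z$ avoids $o$, then it lies in $G_r$ and $|Z|\ge L$. Otherwise $Z$ consists of a path $I$ from $o$ to the tail of $e$, the arc $e$, and a path $O$ from the head of $e$ to $o$.

Let $u_j$ be the first vertex of the longest final segment of $I$ that lies in $K_j$. The path $I$ reaches $u_j$ from outside $K_j$, so $u_j$ is an entering port of $K_j$. Let $u_1'$ be the tail of $e$. For $j\ge2$, let $u_j'$ be the vertex preceding $u_{j-1}$ on $I$. Then $u_j'\in E_j$ for every $j$. The path $I$ consists of the $r$ upper edges of $u_r,\ldots,u_1$ and, for each $j$, a segment from $u_j$ to $u_j'$ inside $K_j$. If the vertices of $E_j$ are leaving, then $u_j$ and $u_j'$ are different ports of $K_j$, and this segment has length at least $2j-1$.

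Symmetrically, $O$ consists of $r$ upper edges and one segment inside each $K_j$, running from a vertex of $E_j$ to a leaving port. This segment has length at least $2j-1$ if the vertices of $E_j$ are entering. For each $j$, one of the two cases occurs. Hence
\[
|Z|\ge1+2r+\sum_{j=1}^r(2j-1)=(r+1)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:upper-diameter} gives (i) and (ii), and the case $k=2$ gives the upper bound on $g(d)$. For the lower bound, take any strong orientation of $D_d$. A closed directed walk through both tips passes through the root. By Lemma~\ref{lem:chain}, its length is at least
\[
\sigma(\lfloor d/2\rfloor)+\sigma(\lceil d/2\rceil)=\lceil d^2/2\rceil+2d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
The upper bounds follow from Lemma~\ref{lem:upper-radius}, applied at a centre. For sharpness, attach $M_r$ to $D_{2r}$. The resulting bridgeless graph has diameter $2r$ and a vertex of eccentricity $r$, so its radius is $r$. Fix an orientation. For any vertex $u$, one of the two chains contains $u$ only if $u$ is its root. By Lemma~\ref{lem:chain}, every strong subdigraph containing $u$ and the tip of that chain has at least $\sigma(r)$ arcs. The round-trip radius is therefore at least $\sigma(r)$. Every cycle through an edge of $M_r$ stays in $M_r$, so Lemma~\ref{lem:cycles} gives the second lower bound.
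\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:others}]
The arcs of a closed directed walk form a strong subdigraph. Also, the average distance is half the average round-trip distance over unordered pairs. All the upper bounds therefore follow from Theorems~\ref{thm:main} and~\ref{thm:radius}. The lower bound for the strong radius was obtained in the preceding proof.

Put $r=\lfloor d/2\rfloor\ge1$, so that $\sigma(r)=d^2/4+O(d)$. Each graph below has diameter $d$ by Lemma~\ref{lem:chain}. For (i), attach $k$ copies of $L_r$ to $D_d$. A strong subdigraph containing their tips contains the root, and hence has at least $k\sigma(r)$ arcs.

For (ii), replace the last triangle of $L_r$ by $t$ triangles sharing only $x_{r-1}$, and attach $t$ copies of this graph to $D_d$. Call the vertices of these triangles other than $x_{r-1}$ outer. Each outer vertex is the tip of a chain $L_r$, so by the argument of Lemma~\ref{lem:chain}, two outer vertices in different copies have round-trip distance at least $2\sigma(r)$. The proportion of pairs of this kind tends to one as $t\to\infty$. Hence the supremum in (ii) is at least $\sigma(r)$.

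For (iii), attach $M_r$ to $D_d$ and apply Lemma~\ref{lem:cycles}.
\end{proof}

\section*{AI Declaration}

The proofs and the text of this paper were produced by an AI system.

\end{document}
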